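\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\Spec}{\operatorname{Spec}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Ruijsenaars operators for arbitrary step and coupling]
{Algebraic integrability of the Ruijsenaars operators for arbitrary step and coupling}
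\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The centralizer of the $n$-body elliptic Ruijsenaars operators is commutative for every step and coupling constant. We show that it contains more than the polynomials in the Hamiltonians exactly when the step is a torsion point or the coupling is integral, and we determine it for all torsion steps. At non-integral coupling it is a normal complete intersection. At integral coupling it is isomorphic, as a module, to the ring of $q$-deformed quasi-invariants at a root of unity, and we find exactly when it is Cohen--Macaulay.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the centralizer of the Ruijsenaars operators
\[
H_r=\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}c(x_i-x_j)\prod_{i\in I}T_i,
\qquad c(x)=\frac{\theta(x+\mu)}{\theta(x)},\qquad r=1,\dots,n.
\]
The sum is over subsets of $\{1,\dots,n\}$, $n\geq2$, and $T_i$ shifts $x_i$ by the \emph{step} $\gamma\neq0$. The \emph{coupling constant} $\mu$ is any complex number, and
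\[
\theta(x)=\theta(x,\tau)=\prod_{k\geq0}(1-p^ke^{2\pi ix})(1-p^{k+1}e^{-2\pi ix}),
\qquad p=e^{2\pi i\tau},\quad \operatorname{Im}\tau>0.
\]
The $H_r$ commute with each other \cite{R}. Put $\Lambda=\Z+\tau\Z$ and $E=\C/\Lambda$. The \emph{order} of $\gamma$ is its order in $E$. We call $\mu$ \emph{integral} if it lies in $\Lambda_\gamma=\Lambda+\gamma\Z$.

For $n=2$, the operator $H_1$ acts on functions of $x=x_1-x_2$ as the $q$-Lam\'e operator $L=c(x)T+c(-x)T^{-1}$. Its finite gap property at integral coupling was found by Krichever and Zabrodin \cite{KZ}, and its centralizer was computed by Felder and Varchenko.

\begin{thm}[\cite{FV}]\label{tFV}
Let $\gamma$ be real and irrational, and let $\mu=-m\gamma$ with $m\in\Z_{\geq0}$. The centralizer of $L$ among difference operators with $1$-periodic meromorphic coefficients is isomorphic to $\C[X,Y]/(Y^2-P(X^2))$, where $L$ corresponds to $X$ and $\deg P=2m+1$.
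\end{thm}

For more particles and integral coupling, algebraic integrability is known in the differential limit \cite{BEG}, \cite{CEO}, and in the trigonometric limit with generic step \cite{ES}, \cite{C}. For elliptic operators with torsion step, Rains \cite{Ra} identified the center of the elliptic double affine Hecke algebra with a commutative spherical algebra attached to an isogenous abelian variety.

Here we remove the restrictions of Theorem \ref{tFV} on the step, on the coupling and on the number of particles. Let $\cM$ be the field of meromorphic functions on $\C^n$, and $D$ the algebra of finite sums $\sum_{\lambda\in\Z^n}b_\lambda T^\lambda$ with $b_\lambda\in\cM$. The field $K\subset\cM$ of functions that are $\gamma$-periodic in each variable is central in $D$. Let
\[
R=\C[H_1,\dots,H_{n-1},H_n^{\pm1}],\qquad
\cA=\{M\in D\mid [M,H_r]=0,\ r=1,\dots,n\}.
\]
The system $H_r\psi=\epsilon_r\psi$ has rank $n!$ (Lemma \ref{lfree}). We say that it is \emph{algebraically integrable} if $\cA$ has the same rank over $K\otimes R$.

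\begin{thm}\label{tone}
The algebra $\cA$ is commutative and is a finitely generated $K\otimes R$-module. If $\gamma$ has infinite order and $\mu$ is not integral, then $\cA=K\otimes R$. In all other cases the system is algebraically integrable.
\end{thm}

Our main results describe $\cA$ when $\gamma$ has finite order $N$. After a change of basis of $\Lambda$, $\gamma$ is a rational number with denominator $N$, see Section \ref{snot}. Then $\cA$ contains $Y_i=T_i^N$, and hence the operators
\[
h_r=\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}C(x_i-x_j)\prod_{i\in I}Y_i,\qquad
C(x)=\prod_{k=0}^{N-1}c(x+k\gamma)=\frac{\theta(Nx+N\mu,N\tau)}{\theta(Nx,N\tau)}.
\]
Their coefficients lie in $K$. They are the \emph{classical} Ruijsenaars--Schneider Hamiltonians of the curve $\C/\Lambda_\gamma$.

\begin{thm}\label{ttwo}
Let $\gamma$ be rational with denominator $N$.
\begin{enumerate}
\item[(i)] There are polynomials $P_r$ with constant complex coefficients such that $h_r=P_r(H_1,\dots,H_n)$.
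\item[(ii)] If $\mu$ is not integral, then $X_r\mapsto H_r$ defines an isomorphism
\[
K[X_1,\dots,X_n,Y_1^{\pm1},\dots,Y_n^{\pm1}]\big/\bigl(P_r(X)-h_r(Y),\ r=1,\dots,n\bigr)\to\cA .
\]
This ring is normal, and it is free over $K\otimes R$.
\end{enumerate}
\end{thm}

The trigonometric case of (i) appears in recent work of Koroteev \cite{K}.

If $\mu$ is integral, we may assume that $\mu=-m\gamma$ with $0\leq 2m<N$. The $H_r$ and $Y_i$ then no longer generate $\cA$ in general. Let $Z=\C[Y_1^{\pm1},\dots,Y_n^{\pm1}]$, let $B$ be the algebra generated by $R$ and $Z$, and put
\[
A=\{M\in D\mid Mf\in B\text{ for some nonzero }f\in Z\}.
\]
Let $q=e^{2\pi i\gamma}$, and let $Q$ be the ring of $q$-deformed quasi-invariants \cite{C}. It consists of the Laurent polynomials $f(s_1,\dots,s_n)$ whose value is unchanged by the transposition of $s_i$ and $s_j$ whenever $s_i=q^ks_j$ with $1\leq k\leq m$. It is a $Z$-module, with $Y_i$ acting as $s_i^N$. The symmetric group $W=S_n$ acts on $A$ and on $Q$.

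\begin{thm}\label{tthree}
Let $\gamma$ be rational with denominator $N$, and let $\mu=-m\gamma$, $0\leq2m<N$.
\begin{enumerate}
\item[(i)] $\cA=K\otimes A$ and $A^W=R$.
\item[(ii)] There is a $W$-equivariant isomorphism of $Z$-modules $A\to Q$ that preserves Newton polytopes.
\item[(iii)] $A$ is free over $R$, or equivalently Cohen--Macaulay, if and only if
\[
n\leq3,\qquad\text{or}\qquad N=2m+1,\qquad\text{or}\qquad N>nm.
\]
\end{enumerate}
\end{thm}

The Newton polytope of $\sum b_\lambda T^\lambda$ is the convex hull of its \emph{exponents}, the $\lambda$ with $b_\lambda\neq0$. By (ii), the number of independent commuting operators with exponents in a given polytope is the same for all $\tau$, and is given by an explicit system of linear equations. The first spectral variety $\Spec A$ that is not Cohen--Macaulay occurs for four particles, $m=1$ and $\gamma=1/4$.

For two particles we obtain the following complement to Theorem \ref{tFV}. Here $K_1$ is the field of $\gamma$-periodic meromorphic functions of one variable.

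\begin{corollary}\label{ctwo}
Let $\gamma$ have finite order $N$. The centralizer of $L$ among difference operators with meromorphic coefficients is isomorphic to $K_1[X,Y]/(Y^2-P(X^2))$, where $L$ corresponds to $X$. If $\mu$ is not integral, then $\deg P=N$. If $\mu$ is integral, then $P$ has constant coefficients, and $\deg P$ is the least value of $|2m+1|$ over the integers $m$ with $\mu+m\gamma\in\Lambda$.
\end{corollary}

The proofs reduce to two particles by taking leading parts. Section \ref{scomm} contains the general properties of $\cA$, and Section \ref{srat} the proof of Theorem \ref{ttwo}. Theorem \ref{tthree} is proved in Sections \ref{sres}--\ref{sCM}, by identifying $A$ with the reflexive hull of a fiber of a sheaf on $E^n$. This fiber does not depend on $\tau$, so it can be computed in the trigonometric limit. The last section completes the proofs of Theorem \ref{tone} and Corollary \ref{ctwo}.

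\section{Notation and normalizations}\label{snot}
We write $x_{ij}=x_i-x_j$, $\lambda_{ij}=\lambda_i-\lambda_j$ and $z_j=e^{2\pi ix_j}$. Let $e_i$ be the standard basis of $\Z^n$, $e_I=\sum_{i\in I}e_i$ and $\omega_r=e_1+\dots+e_r$, and write $H_r=\sum_Ic_IT^{e_I}$. A vector $\lambda\in\Z^n$ is \emph{dominant} if $\lambda_1\geq\dots\geq\lambda_n$. For dominant $\lambda=\sum k_r\omega_r$ we set $H^\lambda=\prod H_r^{k_r}$. Its Newton polytope is the convex hull of $W\lambda$.

\subsection*{Normalizations}
Adding a period to $\mu$, or using the theta function of another basis of $\Lambda$, multiplies $c(x)$ by a function $e^{\beta x+\beta'}$. Up to constant factors, this conjugates the $H_r$ by $\exp(\frac\beta{2\gamma}\sum_{i<j}x_{ij}^2)$. If $\gamma$ has order $N$, then $N\gamma$ is a multiple, prime to $N$, of a primitive period. So after rescaling $x$ we may take $\gamma$ rational with denominator $N$. Moreover, conjugation by $\prod_{i<j}\prod_{|k|\leq m}\theta_1(x_{ij}+k\gamma)$, with $\theta_1$ the odd Jacobi function, relates the couplings $-m\gamma$ and $(m+1)\gamma$, again up to constant factors. Thus an integral coupling can be brought to the form $-m\gamma$ with $m\geq0$, and with $2m<N$ if the order $N$ is finite.

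\subsection*{Leading parts}
For $\xi\in\R^n$ and $0\neq M\in D$, let $\deg_\xi M$ be the maximum of $\langle\xi,\lambda\rangle$ over the exponents of $M$, and $M^\xi$ the sum of the terms where it is attained. The ring $D$ has no zero divisors, and $(MM')^\xi=M^\xi M'^\xi$. We say that $\xi$ is \emph{positive} if $\xi_1>\dots>\xi_n$, and that it is \emph{on the $i$th wall} if the same holds except that $\xi_i=\xi_{i+1}$. It is \emph{generic} if its distinct coordinates are linearly independent over $\Q$.

For positive $\xi$, the $H_r^\xi$ are commuting invertible monomials. So there is a group homomorphism $\lambda\mapsto U^\lambda=u_\lambda T^\lambda$ on $\Z^n$ with $U^{\omega_r}=H_r^\xi$. For dominant $\lambda$,
\begin{equation}\label{eu}
u_\lambda=\prod_{i<j}\prod_{k=0}^{\lambda_{ij}-1}c(x_{ij}+k\gamma).
\end{equation}
In the basis $U^\lambda$ the Hamiltonians have elliptic coefficients:
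\begin{equation}\label{ea}
H_r=\sum_{|I|=r}\ \prod_{\substack{i<j\\ i\notin I,\,j\in I}}a(x_{ij})\,U^{e_I},\qquad
a(y)=c(-y)c(y-\gamma)=e^{2\pi i\mu}\frac{\theta(y-\mu)\theta(y-\gamma+\mu)}{\theta(y)\theta(y-\gamma)}.
\end{equation}
If $\xi$ is on the $i$th wall, $\alpha=e_i-e_{i+1}$ and $y=x_i-x_{i+1}$, then
\begin{equation}\label{ewall}
H_i^\xi=U^{\omega_i}+a(y)U^{\omega_i-\alpha},\qquad H_r^\xi=U^{\omega_r}\quad(r\neq i).
\end{equation}

\section{Difference operators commuting with the Ruijsenaars operators}\label{scomm}
We begin with two lemmas that hold for all $\gamma$ and $\mu$. The first adapts Schur's argument for ordinary differential operators.

\begin{lemma}\label{llead}
If $M\in\cA$ and $\xi$ is positive, then $M^\xi$ is a $K$-linear combination of the $U^\lambda$. The algebra $\cA$ is commutative, and the multiplication map $\cM\otimes_K\cA\to D$ is injective.
\end{lemma}
\begin{proof}
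The operator $M^\xi$ commutes with all $U^\nu$, so its coefficients in the basis $U^\lambda$ are $\gamma$-periodic. Taking $\xi$ generic, we see that each finite dimensional $K$-subspace of $\cA$ has a basis with distinct leading exponents. This proves the injectivity.

Now let $\xi\in\Z^n$ be positive, and suppose that $[M,M']\neq0$ for some $M,M'\in\cA$. Choose the pair so that the nonnegative integer $\deg_\xi M+\deg_\xi M'-\deg_\xi[M,M']$ is minimal. For a suitable dominant $\nu$, all exponents of $M^\xi U^\nu$ are dominant, so $M^\xi U^\nu=f^\xi$ with $f\in K\otimes R$. The pair $MH^\nu-f$, $M'$ contradicts the minimality.
\end{proof}

We let functions act on $D$ from the left, and elements of $\cA$ from the right. The basis in the next proof is analogous to Steinberg's \cite{St}.

\begin{lemma}\label{lfree}
$D$ is a free $\cM\otimes R$-module of rank $n!$. Consequently $\cA$ is a finitely generated $K\otimes R$-module of rank at most $n!$.
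\end{lemma}
\begin{proof}
Fix $\epsilon\in\R^n$ with $\epsilon_i-\epsilon_j\notin\Z$ for $i\neq j$. For $w\in W$, define $d_w\in\Z^n$ by requiring that $\zeta=w^{-1}(d_w+\epsilon)$ satisfy $0<\zeta_i-\zeta_{i+1}<1$ and $0\leq\zeta_n<1$. Every $\kappa\in\Z^n$ is uniquely of the form $d_w+w\lambda$ with $\lambda$ dominant. On the convex hull of $W\lambda$, the function $\nu\mapsto|d_w+\epsilon+\nu|^2$ has its only maximum at $w\lambda$. So $\kappa$ is an exponent of $T^{d_w}H^\lambda$, and every other exponent $\kappa'$ has $|\kappa'+\epsilon|<|\kappa+\epsilon|$. By triangularity, the $T^{d_w}H^\lambda$ form a basis of $D$ over $\cM$. The last assertion follows from Lemma \ref{llead}.
\end{proof}

\begin{proposition}\label{ptriv}
If $\gamma$ has infinite order and $\mu$ is not integral, then $\cA=K\otimes R$.
\end{proposition}
\begin{proof}
Let $0\neq M\in\cA$, and let $\xi$ be generic on the $i$th wall. In the notation of \eqref{ewall}, $M^\xi=\sum_{k=0}^db_kU^{\lambda-k\alpha}$ with $b_0\neq0$. We claim that $\langle\lambda,\alpha\rangle\geq0$.

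Suppose that $\langle\lambda,\alpha\rangle=-l<0$. The operator $M'=M^\xi U^{-l\omega_i-\lambda}$ commutes with $L'=H_i^\xi$ and with the $U^{\omega_r}$, $r\neq i$. We may invert $L'$ as a formal series in $U^{-\alpha}$. Subtracting leading terms successively, we get
\[
M'=\sum_{k\geq0}f_k\,(L')^{-l-2k}\,U^{k(2\omega_i-\alpha)},\qquad f_k\in K.
\]
Thus $b_k-f_k$ is a linear combination of $f_0,\dots,f_{k-1}$ whose coefficients are polynomials in the functions $a(y+j\gamma)$. Multiply $M$ by a power of $e^{2\pi i(y-\mu)/\gamma}-1\in K$, so that $f_0,\dots,f_d$ are holomorphic and not all zero at some point $x^0$ of the hyperplane $y=\mu$.

Since $\mu$ is not integral, the numbers $a_j=a(\mu+j\gamma)$ are finite and $a_0=0$. Since $\gamma$ has infinite order, at most two of them vanish. Let $j_0$ be the least index with $a_{j_0}=0$. The rule $\delta_j\cdot bU^\nu=b(x^0+j\gamma e_i)\,\delta_{j+\langle\nu,\alpha\rangle}$ defines commuting actions of $L'$ and $M'$ on the vector space with basis $\delta_j$, $j\in\Z$. We have
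\[
\delta_jL'=\delta_{j+1}+a_j\delta_{j-1},
\]
and $\delta_jM'$ is a nonzero combination of the $\delta_{j'}$ with $j-l-2d\leq j'<j$. Take $j\geq j_0+l+2d$. Then $\delta_j=\delta_{j_0}g(L')$ for a nonzero polynomial $g$, so $\delta_{j_0}M'g(L')=\delta_jM'$ involves no index below $j_0$. But $\delta_{j_0}M'$ involves such an index, and since $a_{j'}\neq0$ for $j'<j_0$, applying $g(L')$ lowers its least index by exactly $\deg g$. This contradiction proves the claim.

Now let $\xi'$ be generic and positive, and let $\lambda'$ be the exponent of $M^{\xi'}$. The orthogonal projection $\xi=\xi'-t\alpha$, $t>0$, of $\xi'$ to the $i$th wall is generic. With $\lambda$ as above, $\langle\xi',\lambda'-\lambda\rangle\geq0\geq\langle\xi,\lambda'-\lambda\rangle$, so $\langle\lambda',\alpha\rangle\geq\langle\lambda,\alpha\rangle\geq0$. This holds for each $i$, so $\lambda'$ is dominant, and we can lower $\deg_{\xi'}M$ by subtracting a $K$-multiple of $H^{\lambda'}$. We may assume that all exponents of $M$ have the same sum of coordinates. Only finitely many dominant vectors with that sum have smaller degree, so the process ends.
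\end{proof}

\section{Rational steps}\label{srat}
In this section $\gamma$ is rational with denominator $N$, and $q=e^{2\pi i\gamma}$. The operator $h_r$ is given by the sum in \eqref{ea}, with $U^{e_I}$ replaced by $U^{Ne_I}$ and $a(y)$ by $C(y)C(-y)$. To prove Theorem \ref{ttwo}(i) we need a bound on poles. As in \cite{Ra}, divided differences are used to control poles that collide at a torsion step.

\begin{lemma}\label{lpole}
Let $M=\sum b_\lambda T^\lambda\in h_r+R$ and $i\neq j$. Suppose that $d=\lambda_{ij}\geq0$ and that no $\lambda+k(e_i-e_j)$ with $k>0$ is an exponent of $M$. Then $b_\lambda\prod_{k=0}^{d-1}(q^kz_i-z_j)$ has no pole along any component of the divisor $z_i^N=z_j^N$.
\end{lemma}
\begin{proof}
We may take $(i,j)=(1,2)$. Let $\sigma$ be the corresponding transposition, and $O$ the ring of $1$-periodic meromorphic functions with no pole along these components. Put
\[
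\nabla=(z_1-z_2)^{-1}(T_1-T_2),\qquad \cN=\sum_{\nu\in\Z^n,\ k\geq0}O\,T^\nu\nabla^k.
\]
Since $T_1-T_2=(z_1-z_2)\nabla$, the terms with $\nu_{12}\in\{0,-1\}$ already span $\cN$. Write $\partial X=(z_1-z_2)^{-1}(X-X^\sigma)$. For $X=T^\nu\nabla^k$ with $\nu_{12}=0$ and for $g\in O$,
\[
\partial(gX)=(\partial g)X,\qquad\partial(gT_2X)=(\partial g)T_2X-g^\sigma\nabla X,
\]
and $\nabla X$ is proportional to $T^\nu\nabla^{k+1}$. Hence $\partial\cN\subset\cN$. If $X\in\cN$ is $\sigma$-invariant, then $H_rX$ is the sum of the $c_IT^{e_I}X$ with $\sigma I=I$ and of the $\partial((z_1-z_2)c_IT^{e_I}X)$ with $1\in I$, $2\notin I$. It follows that $R\subset\cN$.

Next let $\nabla'=(z_1-z_2)^{-1}(z_1T_1-z_2T_2)$. Direct calculation gives $[\nabla,z_1+z_2]=(q-1)\nabla'$ and $\nabla\nabla'=q\nabla'\nabla$, a relation known from \cite{DK}. So $[\nabla^N,z_1+z_2]=(q^N-1)\nabla'\nabla^{N-1}=0$. Therefore only the extreme terms of $\nabla^N$ survive:
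\[
\nabla^N=(-1)^{N-1}(z_1^N-z_2^N)^{-1}(Y_1-Y_2).
\]
The terms of $h_r$ with $\sigma I\neq I$ come in pairs $(z_1^N-z_2^N)^{-1}(gY_1-g^\sigma Y_2)T^\nu$, where $\nu_{12}=0$ and $g\in O$ is a function of $z_1^N,\dots,z_n^N$. Since $(g-g^\sigma)/(z_1^N-z_2^N)\in O$, we get $h_r\in\cN$. Thus $M\in\cN$.

Label the points $\kappa$ of the line $\lambda+\Z(e_1-e_2)$ by $\kappa_{12}$. For each $k$, exactly one generator $T^\nu\nabla^k$ with $\nu_{12}\in\{0,-1\}$ is supported on this line. Its labels run from $-k$ to $k$ if $k\equiv d$ modulo $2$, and from $-k-1$ to $k-1$ otherwise. So each generator has one more label than the preceding one. By symmetry, the labels of $M$ lie between $-d$ and $d$. Hence only generators with $k\leq d$ occur, and $b_\lambda$ is an $O$-multiple of the coefficient $\prod_{k=0}^{d-1}(q^kz_1-z_2)^{-1}$ of $T_1^d$ in $\nabla^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttwo}(i)]
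Assume first that $\mu$ is not integral. Let $\xi$ be generic and positive, and $0\neq M\in h_r+R$. Then $M^\xi=fU^\lambda$, and $\lambda$ is dominant because $M$ is symmetric. By \eqref{ea} and its analogue for $h_r$, the function $f$ is elliptic in each variable, with poles at most on the divisors $x_{ij}\in\Lambda_\gamma$. By \eqref{eu} and Lemma \ref{lpole}, it has no poles on $z_i^N=z_j^N$, hence no poles at all. So $f$ is constant. Starting from $h_r$ and repeatedly subtracting $fH^\lambda$, we reach zero, since all exponents stay in the Newton polytope of $h_r$.

The constants so obtained are polynomials in finitely many values of $a$ at points outside $\Lambda_\gamma$. They are therefore holomorphic in $\mu$, and in $p$ near $p=0$. By continuity the identity holds for all $\mu$, and also in the trigonometric case $p=0$.
\end{proof}

Write $\C[h]=\C[h_1,\dots,h_{n-1},h_n^{\pm1}]$. Comparison of leading terms shows that $R$ is free over $\C[h]$, with basis $\prod H_r^{k_r}$, $0\leq k_r<N$. The proof of Lemma \ref{lfree} shows that $K\otimes Z$ is free of rank $n!$ over $K\otimes\C[h]$. So the ring
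\[
B_K=R\otimes_{\C[h]}(K\otimes Z),
\]
which is the quotient ring in Theorem \ref{ttwo}(ii), is free of rank $n!$ over $K\otimes R$ and of rank $N^n$ over $K\otimes Z$. It embeds in $\cA$, because the products $Y^\nu\prod H_r^{k_r}$ have distinct leading exponents. Thus, for every $\mu$, the algebra $\cA$ has rank $n!$ and lies between $B_K$ and its normalization.

\begin{proof}[Proof of Theorem \ref{ttwo}(ii)]
We must show that the complete intersection $B_K$ is regular in codimension one. A height one prime at which it is singular contains both Jacobians
\[
j_X=\det(\partial P_r/\partial X_k),\qquad j_Y=\det(Y_k\,\partial h_r/\partial Y_k).
\]
It then contains the norm $g\in\C[h]\setminus\{0\}$ of $j_X$. So $g$ and $j_Y$ have a common factor $\pi$ in $K\otimes Z$ that is not a monomial.

For positive $\xi$, the leading part $j_Y^\xi=\prod_rU^{N\omega_r}$ is a monomial. By symmetry, $\pi^\xi$ is a monomial throughout each open Weyl chamber. If it were a monomial on every wall as well, it would be the same monomial in all chambers, and $\pi$ would be a monomial. After permuting the variables, we may therefore assume that $\pi^\xi$ is not a monomial for some $\xi$ on the $i$th wall. With $b=C(y)C(-y)$,
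\[
h_i^\xi=U^{N\omega_i}+bU^{N(\omega_i-\alpha)},\qquad
j_Y^\xi=\bigl(U^{N\omega_i}-bU^{N(\omega_i-\alpha)}\bigr)\prod_{r\neq i}U^{N\omega_r}.
\]
The binomial in parentheses is irreducible, so it divides $\pi^\xi$ and hence $g^\xi$. Modulo this binomial, the $h_r^\xi$ with $r\neq i$ are algebraically independent over $K$, and $(h_i^\xi)^2=4b\,h_{i-1}^\xi h_{i+1}^\xi$, where $h_0=1$. As $\mu$ is not integral, $b$ has a pole at $y=0$, so it is transcendental over $\C$. Hence $h_1^\xi,\dots,h_n^\xi$ remain algebraically independent over $\C$ modulo the binomial. But $g^\xi$ is a nonzero Laurent polynomial in them with complex coefficients, a contradiction.
\end{proof}

\section{Residue conditions and double Bloch functions}\label{sres}
In Sections \ref{sres}--\ref{sCM} we make the assumptions of Theorem \ref{tthree}. If $m=0$, then $\cA$ is the normal ring $K[T^{\pm1}]$ and the theorem is clear, so we let $m\geq1$. Now $C=1$, $\C[h]=Z^W$, $B=R\otimes_{Z^W}Z$ and $B_K=K\otimes B$. Since $A/B$ is a torsion $Z$-module, $K\otimes A$ embeds in $\cA$. Thus $A$ is a finitely generated $Z$-module of rank $N^n$. It is reflexive, being saturated in the free $Z$-module $D$.

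The following conditions are dual to the conditions $\psi(k\gamma)=\psi(-k\gamma)$ on eigenfunctions used in \cite{Z} and \cite{C}.

\begin{definition}
An operator $\sum b_\lambda T^\lambda$ is \emph{admissible} on an open set if each $b_\lambda$ has there at most simple poles, on the divisors
\[
x_{ij}+\gamma\lambda_{ij}\in k\gamma+\Lambda,\qquad i\neq j,\quad1\leq k\leq m,
\]
and if $b_\lambda+b_{\lambda-k(e_i-e_j)}$ has no pole on $x_{ij}+\gamma\lambda_{ij}\in k\gamma+\Z$.
\end{definition}

Consider a hyperplane $x_{ij}=l\gamma$, $l\in\Z$. Put $\alpha=e_i-e_j$, and let $k(\lambda)\in\{0,\dots,N-1\}$ be the residue of $l+\lambda_{ij}$ modulo $N$. Since $2m<N$, the operators that are admissible near a general point of this hyperplane form a free module over the holomorphic functions, with basis
\begin{equation}\label{ebasis}
\Delta_\lambda=\frac{1}{x_{ij}-l\gamma}\bigl(T^\lambda-T^{\lambda-k(\lambda)\alpha}\bigr)\quad\text{if }1\leq k(\lambda)\leq m,
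\qquad T^\lambda\quad\text{otherwise}.
\end{equation}

Let $\cE$ be the field of rational functions on $E^n$, and $\varphi=\prod_{i<j}\theta(x_{ij})^m$. Then $\varphi^{-1}B\varphi\subset\cE[T^{\pm1}]$. Let $\cB$ be the sheaf on $E^n$ whose sections over a Zariski open set are the operators in $\cE[T^{\pm1}]\varphi^{-1}$ that are admissible on its preimage. The residue conditions are algebraic, because $\varphi(x+\gamma\lambda)/\varphi(x+\gamma\lambda-\gamma k(\lambda)\alpha)$ is constant on the hyperplane $x_{ij}=l\gamma$. With $Z$ acting on the right, $\cB$ is a coherent sheaf of rank $N^n$ on $E^n\times\Spec Z$. Left multiplication by $T^\nu$ is an automorphism of $\cB$ covering a translation.

Each point of $E^n$ has a representative in $\C^n$ for which the differences $x_{ij}$ that lie in $\Lambda_\gamma$ lie in $\gamma\Z$. At such a representative, the analytic stalk of $\cB$ consists of all admissible germs. We check local statements on these stalks.

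\begin{lemma}\label{lstab}
$\cB A\subset\cB$.
\end{lemma}
\begin{proof}
We work along $x_{ij}=l\gamma$, modulo operators with holomorphic coefficients. Let $\sigma$ be the transposition $(ij)$. The operator $T^\lambda H_r$ is holomorphic unless $k(\lambda)=0$. In that case the terms $I$ and $\sigma I$ have opposite residues, and
\begin{equation}\label{eact0}
T^\lambda H_r\equiv\sum_{I\ni i,\ I\not\ni j}(x_{ij}-l\gamma)\,c_I(x+\gamma\lambda)\,\Delta_{\lambda+e_I}.
\end{equation}
If $1\leq k=k(\lambda)\leq m$, then $c_I(x+\gamma\lambda)=c_{\sigma I}(x+\gamma\lambda-k\gamma\alpha)$ on the hyperplane. Also $\lambda-k\alpha+e_{\sigma I}=\lambda+e_I-k'\alpha$, where $k'=k+\langle\alpha,e_I\rangle$. The terms with $k'=0$ cancel, and those with $k'=m+1$ are holomorphic because $c(m\gamma)=0$. Hence
\begin{equation}\label{eact1}
\Delta_\lambda H_r\equiv\sum_{I:\ 1\leq k'\leq m}c_I(x+\gamma\lambda)\,\Delta_{\lambda+e_I}.
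\end{equation}
This proves $\cB B\subset\cB$.

If $Mf\in B$ with $0\neq f\in Z$, then $\varphi^{-1}M\varphi\in\cE[T^{\pm1}]$, and $bMf$ is admissible for every section $b$ of $\cB$. The monomials of $Z$ permute the basis \eqref{ebasis} freely, so multiplication by $f$ does not change the order of a pole relative to this basis. The same holds along any other divisor, with the basis $T^\lambda$. So $bM$ is admissible.
\end{proof}

We now filter $\cB$ by $\deg_\xi$, where $\xi\in\Z^n$ is either positive or equal to
\[
\xi^0=(0,0,-1,-2,\dots,2-n).
\]
From here on $y=x_{12}$, $\sigma=(12)$, and $L$ also denotes $c(y)T_1+c(-y)T_2$. Put
\[
\phi=\prod_{\xi_i>\xi_j}\ \prod_{k=1}^m\theta(x_{ij}-k\gamma).
\]
Then $\phi^{-1}H_r^\xi\phi=T^{\omega_r}$, except that $\phi^{-1}H_1^\xi\phi=L$ for $\xi=\xi^0$. Let $\cB'$ be the sheaf of operators in $\cE[T^{\pm1}]\varphi^{-1}\phi$ that have holomorphic coefficients if $\xi$ is positive, and that are admissible with poles only for $\{i,j\}=\{1,2\}$ if $\xi=\xi^0$.

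\begin{lemma}\label{lgr}
The map $b\mapsto b^\xi\phi$ identifies the associated graded sheaf of $\cB$ with $\cB'$.
\end{lemma}
\begin{proof}
If $\xi_i<\xi_j$, a leading coefficient $b_\lambda$ has no pole on $x_{ij}+\gamma\lambda_{ij}\in k\gamma+\Lambda$, because the partner $\lambda-k(e_i-e_j)$ has higher degree. The poles with $\xi_i>\xi_j$ are cancelled by $\phi$. For $\xi=\xi^0$, the remaining conditions are preserved because $\phi$ is $\sigma$-invariant. So the image $\mathcal G$ lies in $\cB'$.

The sheaf $\mathcal G$ is stable under right multiplication by the $\phi^{-1}H_r^\xi\phi$ and by $Z$. Therefore it is stable under all $T^\nu$, subject to $\nu_1=\nu_2$ if $\xi=\xi^0$. Its stalks contain every $T^\lambda\phi$, and so they contain $\phi(x+\gamma\lambda+\gamma\nu)T^\lambda$ for these $\nu$. At a given point we can choose $\nu$ to make this coefficient nonzero. Indeed, move all coordinates in one class modulo $\Lambda_\gamma$ to a common point of $E$. If $\xi=\xi^0$, do this for $x_3,\dots,x_n$ only, and choose the common point, among $N$ possibilities, different from the at most $2m$ points $x_1-k\gamma$, $x_2-k\gamma$. Thus $\mathcal G$ contains all operators with holomorphic coefficients.

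For $\xi=\xi^0$, apply \eqref{eact0} and \eqref{eact1} to $L$. Since $c$ has a pole at $0$ and $c(k\gamma)\neq0$ for $0<k<m$, induction on $k(\lambda)$ shows that $\mathcal G$ contains the $\Delta_\lambda$ as well.
\end{proof}

Let $\cB_2$ be the sheaf on $E$ of admissible operators in $\C(E)[T_1^{\pm1},T_2^{\pm1}]\theta(y)^{-m}$, with coefficients depending on $y$ only. Its quotient $\cW=\cB_2/(Y_1-1,Y_2-1)$ is a vector bundle of rank $N^2$.

\begin{lemma}\label{lW}
$\cW$ is an iterated extension of line bundles of degree zero.
\end{lemma}
\begin{proof}
The operators with holomorphic coefficients give a subsheaf of $\cW$ that is a sum of $N^2$ line bundles of degree $-m$. By \eqref{ebasis}, it has colength $mN$ at each of the $N$ points $l\gamma$. So $\deg\cW=0$, and by Atiyah's classification \cite{At} it suffices to show that $\cW$ is semistable.

If not, the last quotient $\cW'$ of its Harder--Narasimhan filtration has negative slope. Right multiplication by $L$ and by $T_1T_2$ gives commuting endomorphisms of $\cW'$. Dividing by a maximal ideal of the algebra they generate, we obtain a nonzero bundle $\cW''$ of the same slope on which they act by scalars. By Lemma \ref{lfree} its rank is at most $2$. It is generically spanned by line bundles of degree $-m$, so $-2m\leq\deg\cW''<0$. Left multiplication by $T_1$ identifies $\det\cW''$ with its translate by $\gamma$, so $N$ divides $\deg\cW''$. This contradicts $2m<N$.
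\end{proof}

The next lemma is a form of the classical description of homogeneous bundles on complex tori, cf.~\cite{M}.

\begin{lemma}\label{lconst}
Let $\cV$ be an iterated extension of line bundles in $\operatorname{Pic}^0(E^n)$. Its pullback to $\C^n$ has a trivialization in which $\Lambda^n$, and every holomorphic bundle map $\cV\to\cV$ covering a translation, act by constant matrices.
\end{lemma}
\begin{proof}
We construct a $\Z^n$-invariant trivialization in which $\tau e_j$ acts by a constant matrix $G_j$ with eigenvalues in $|p|<|z|\leq1$. For line bundles this is standard. Given two bundles so trivialized, consider the action of $\tau e_j$ on the Fourier mode $z^\nu$ of the matrix functions between them. If $\nu_j\neq0$, this action minus the identity is invertible, with inverse bounded uniformly in $\nu$. An extension of the two bundles splits over the Stein manifold $(\C/\Z)^n$, and by the invertibility the nonconstant modes of the resulting cocycle form a coboundary. This gives the trivialization by induction. A bundle map covering a translation is a $1$-periodic entire matrix function invariant under each $\tau e_j$. By the same invertibility it is constant.
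\end{proof}

Let $\Phi$ be the fiber of $\cB$ at $0\in E^n$. It is an $A$-module, and $W$ acts on it by permuting the variables in admissible germs.

\begin{proposition}\label{pcyc}
Let $\gp=(Y_1-Y_2)\subset Z$. Then $\Phi_\gp$ is a free $A_\gp$-module of rank one, with a $\sigma$-invariant generator.
\end{proposition}
\begin{proof}
Take $\xi=\xi^0$. Let $Z^-\subset Z$ and $\cB^-\subset\cB$ be the parts of degree $\leq0$, and $\Phi^-$ the fiber of $\cB^-$ at $0$. We have $Z^-=Z^0[Y_3]$, where $Z^0$ is spanned by the monomials of degree zero, and $\cB=\cB^-[Y_3^{-1}]$. Let $\gm\subset Z^-$ be the maximal ideal generated by $Y_3$ and the $Y^\nu-1$ with $\langle\xi,\nu\rangle=0$. It contains $\gp\cap Z^-$. (If $n=2$, then $\xi=0$ and all references to $T_3$ and $Y_3$ are to be omitted.)

By Lemma \ref{lgr}, $\cB^-/\cB^-Y_3$ is filtered by $N$ graded pieces of $\cB'$. They are locally free over $\cO\otimes Z^0$ by \eqref{ebasis}. Since $Y_3$ is not a zero divisor, $\cB^-$ is locally free along $E^n\times\{\gm\}$, hence on $E^n\times\Spec Z^-_\gm$. Moreover, $\cB^-/\gm$ is an iterated extension of $N^{n-2}$ copies of $\mathcal P\otimes y^*\cW$, where $\mathcal P\in\operatorname{Pic}^0(E^n)$ is defined by the constant multipliers of $\theta(y)^m\phi/\varphi$. So Lemmas \ref{lW} and \ref{lconst} apply to $\cV_k=\cB^-/\gm^k$, and identify its pullback with $\C^n\times V_k$, where $V_k=\Phi^-/\gm^k$.

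Consider the following commuting operations on this pullback: the action of $\Lambda^n$, left multiplication by the $T^\nu$ of degree $\leq0$, and right multiplication by $H_1$ and by $Z^-$. Their constant matrices generate a commutative algebra $\mathcal C_k\subset\operatorname{End}V_k$. Choose $v\in\Phi^-$ whose leading part, in the fiber of $\cB'$, is $T_1^m$. Since $T_1^m=T_2^m$ in that fiber, we can take $v$ to be $\sigma$-invariant. We claim that
\begin{equation}\label{ecyc}
\mathcal C_kv=V_k.
\end{equation}

Otherwise there is a nonzero common eigenvector $\eta\in V_k^*$ of $\mathcal C_k$ with $\eta(v)=0$. Left multiplication by $T_3$ is nilpotent on $\cV_k$ and maps $\cB^-$ onto the part of negative degree. So $\eta$ defines an $\cO$-linear map from the degree zero part of $\cB'$, pulled back to $\C^n$, to holomorphic functions. After multiplication by an exponential, this map commutes with the $T^\nu$ of degree zero. It then has the form $b\mapsto b\psi$ for an entire function $\psi\neq0$. The other properties of $\eta$ say that $\psi$ is an eigenfunction of $L$, that $\psi/\theta(y)^m$ has constant multipliers under $\Lambda^n$, and that $\psi(m\gamma e_1)=0$.

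On a hyperplane $y=\text{const}$, the function $\psi$ is entire with constant multipliers, so it vanishes identically or nowhere. As $\psi$ is a theta function of order $m$ in $x_1$, it vanishes on at most $m$ such hyperplanes modulo $\Lambda$. One of them is $y=m\gamma$. Now $c(m\gamma)=0$, and $c(-j\gamma)\neq0$ for $1\leq j\leq m$ because $2m<N$. The eigenvalue equation at $y=m\gamma,\dots,\gamma$ shows successively that $\psi$ vanishes on $y=(m-1)\gamma,\dots,0$. This gives $m+1$ hyperplanes, a contradiction, and \eqref{ecyc} is proved.

By \eqref{ecyc}, $\mathcal C_k$ is its own commutant. So the endomorphisms of $\cV_k$ commuting with our operations are exactly the elements of $\mathcal C_k$, and evaluation on $v$ maps them bijectively onto $V_k$. Let $A^-$ be the module of $\cO\otimes Z^-$-linear endomorphisms of $\cB^-$ commuting with the same operations. It is the kernel of a map between finitely generated $Z^-$-modules of sheaf homomorphisms. By the theorem on formal functions, its $\gm$-adic completion is $\varprojlim\mathcal C_k$. Hence evaluation on $v$ is an isomorphism $A^-_\gm\to\Phi^-_\gm$.

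Elements of $A^-[Y_3^{-1}]$ commute with left multiplication by $\cE[T^{\pm1}]$, so they are right multiplications by elements of $D$. This module contains $B$ and has the same rank $N^n$, so it is contained in $A$. Therefore $\Phi_\gp=vA_\gp$. As both modules have rank $N^n$, the generator $v$ is free.
\end{proof}

\begin{corollary}\label{cK}
$\cA=K\otimes A$.
\end{corollary}
\begin{proof}
Since $K\otimes A$ is reflexive, it suffices to compare the two at the height one primes of $K\otimes Z$. Away from the divisors $Y_i=Y_j$, the ring $B_K$ is \'etale over $K\otimes R$, hence normal, and both coincide with it. By symmetry it remains to localize at $Y_1-Y_2$. By Proposition \ref{pcyc} and Nakayama's lemma, a lift $\tilde v$ of $v$ generates $\cB$ over $\cO\otimes A$ at the point $(0,\gp)$. So the map $\cM\otimes_K\cA\to D$, $g\otimes M\mapsto g\tilde vM$, localized at $Y_1-Y_2$, is already surjective on $\cM\otimes A$. It is also injective, since source and target are torsion free of rank $N^n$.
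\end{proof}

\section{Comparison with quasi-invariants}\label{sQ}
Let $F$ be the double dual of the $Z$-module $\Phi$. It is reflexive of rank $N^n$ and carries actions of $A$ and $W$. We identify it first with $A$ and then with $Q$, using the following case of \'etale descent.

\begin{lemma}\label{ldesc}
Let $G$ be a torsion free $Z$-module with a compatible action of $W$, and $\gp\subset Z$ a prime of height one. If $\gp$ contains no $Y_i-Y_j$, then $G_\gp=G^WZ_\gp$. If $\gp=(Y_1-Y_2)$, then $(G_\gp)^\sigma\subset G^WZ_\gp$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be $\{1\}$ in the first case and $\{1,\sigma\}$ in the second. A general $\Gamma$-invariant linear form $u$ in the $Y_i$ satisfies $wu-u\notin\gp$ for $w\notin\Gamma$. Write $g(t)=\prod_{w\Gamma\neq\Gamma}(t-wu)=\sum g_kt^k$. Then $g(u)\notin\gp$, and $g(u)f=\sum_kg_k\sum_{w\in W/\Gamma}w(u^kf)$ for $f\in G^\Gamma$.
\end{proof}

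\begin{proposition}\label{pFA}
There is an element $\se\in F$ such that $F^W=\se R$ and $M\mapsto\se M$ is an isomorphism $A\to F$. In particular $A^W=R$.
\end{proposition}
\begin{proof}
The module $F^W$ is reflexive of rank $N^n$ over $Z^W$. Hence it is reflexive of rank one over the factorial ring $R$, and so it has a free generator $\se$. By Lemma \ref{ldesc} and Proposition \ref{pcyc}, the injection $M\mapsto\se M$ is surjective at all height one primes of $Z$. Both modules are reflexive, so it is bijective.
\end{proof}

Together with Corollary \ref{cK}, this proves Theorem \ref{tthree}(i).

The admissible germs at $0$ do not depend on $\tau$. So $\Phi$ and $F$, the filtrations by degree, and the actions of $Z$ and $W$ do not depend on $\tau$ either. The local calculations of Lemmas \ref{lstab} and \ref{lgr} remain valid for $p=0$. Thus $F$ is also a module over the algebra $B^0$ generated by $Z$ and the Macdonald operators $H_r^0=H_r|_{p=0}$.

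Put $t=q^{-m}$, $s_i=t^{n-i}T_i$ and $S=\C[s_1^{\pm1},\dots,s_n^{\pm1}]$. Taking the limit $z_{i+1}/z_i\to0$, $1\leq i<n$, in the coefficients gives a homomorphism $B^0\to S$. It sends $Y_i$ to $s_i^N$, and $t^{r(r-1)/2}H_r^0$ to the $r$th elementary symmetric function. It is injective because $B^0$ is a domain finite over $Z$. So it identifies $B^0$ with the subring $S^WZ$ of $Q$. As in Proposition \ref{pFA}, $F^W=\se^0S^W$ for some $\se^0$.

\begin{proposition}\label{pFQ}
$F=\se^0Q$.
\end{proposition}
\begin{proof}
We identify $F$ with a submodule of $\C(s_1,\dots,s_n)$ by setting $\se^0=1$. The $Z$-module $Q$ is reflexive, being defined by conditions in codimension one. By Lemma \ref{ldesc} and symmetry, it suffices to compare $F$ and $Q$ at $\gp=(Y_1-Y_2)$. By the same lemma, the $\sigma$-even parts of $F_\gp$ and $Q_\gp$ both equal the semilocal principal ideal domain $\Omega=(S_\gp)^\sigma$. The odd parts are generated over $\Omega$ by $(Y_1-Y_2)/\rho$ and $(Y_1-Y_2)/\rho_0$ respectively, where $\rho\in\Omega$ divides $(Y_1-Y_2)^2$, and
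\[
\rho_0=\prod_{m<k<N-m}(s_1-q^ks_2).
\]
The dimension of $\Omega/\rho_0$ over the residue field of $\gp$ is $d=N^{n-1}(N-2m-1)/2$. We show that $\Omega/\rho$ has the same dimension, and that $\rho_0$ divides $\rho$.

We use the notation of the proof of Proposition \ref{pcyc}. Let $G$ be the odd part of $\Phi^-_\gm/(Y_1-Y_2)$. It is free over $Z^-_\gm/(Y_1-Y_2)$, and its generic fiber is $\Omega/\rho$. Its closed fiber is an iterated extension of $N^{n-2}$ copies of the odd part of the fiber $\cW_0$ of $\cW$ at $0$. In $\cW_0$, the involution $\sigma$ fixes the basis vectors \eqref{ebasis} with $\lambda_{12}\in\{-m,\dots,m\}$ modulo $N$, and permutes the other $N(N-2m-1)$ in pairs. So $G$ has rank $d$.

Now fix $k$ with $m<k<N-m$. Consider the homogeneous polynomials in $z_1,z_2$ of degree $k+m$ that are the product of $\prod_{|j|\leq m}(z_1-q^jz_2)$ and a symmetric polynomial. For $p=0$, the operator $L$ preserves this space, and it multiplies the coefficient of $z_1^{k+m}$ by $q^k+1$. So the space contains a nonzero $f$ with
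\[
Lf=(q^k+1)f,\qquad tT_1T_2f=q^kf.
\]
The functional $b\mapsto(bf)|_{x=0}$ on $\cW_0$ is odd. It is nonzero, because $f(z,1)$ has degree less than $N$ and cannot vanish at all powers of $q$. By passing to the part of degree zero it gives a nonzero functional on $G$. The leading parts $L=s_1+s_2$ and $tT_1T_2=s_1s_2$ act on this functional by evaluation at $(s_1,s_2)=(q^k,1)$.

Suppose that $\rho$ does not vanish on $s_1=q^ks_2$. Let $g=\prod_\zeta\prod_{i\neq j}(s_i-\zeta s_j)\in S^W$, where $\zeta$ runs over the $N$th roots of unity other than $q^{\pm k}$. Then $g$ is nilpotent on $\Omega/\rho$. So some element $g^{lN}Y^\nu$ of degree zero annihilates $\Omega/\rho$, and hence $G$. Its leading part is a monomial of degree zero, symmetric in $s_1,s_2$, times a power of $\prod_\zeta(s_1-\zeta s_2)(s_2-\zeta s_1)$. The monomial acts invertibly on the part of degree zero, and the product is nonzero at $(q^k,1)$. So this element does not annihilate our functional, a contradiction.
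\end{proof}

\begin{proof}[Proof of Theorem \ref{tthree}(ii)]
The equation $\se M=\se^0\iota(M)$ defines a $W$-equivariant isomorphism of $Z$-modules $\iota:A\to Q$. It remains to compare Newton polytopes.

Let $\xi\in\Z^n$ be positive. For $f\in\Phi$, let $\deg f\in\Z\cup\{-\infty\}$ be the infimum of $\deg_\xi$ over the germs representing $f$. By Lemma \ref{lgr}, the graded pieces of $\cB$ are flat over $\cO$, so the associated graded space of $\Phi$ is the fiber $\C[T^{\pm1}]$ of $\cB'$. The leading part of a nonzero $M\in B$ is $g(U)$, for a Laurent polynomial $g$ with complex coefficients, and it acts on this space as multiplication by $g(T)$. Hence
\[
\deg(fM)=\deg f+\deg_\xi M.
\]
The same holds for $M\in B^0$, where $\deg_\xi M$ equals the degree of the image of $M$ in $S$. In particular torsion elements have degree $-\infty$, while the class of the identity operator has degree $0$. Since $F$ has rank one over $B$, clearing denominators in $Z$ extends $\deg$ to a finite function on $F\setminus\{0\}$. It is additive for multiplication by $A$ and by $Q$. Therefore $\deg_\xi\iota(M)-\deg_\xi M$ does not depend on $M$.

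By symmetry this holds for all $\xi\in\Z^n$ with distinct coordinates. So the Newton polytope of $\iota(M)$ is the Minkowski sum of those of $M$ and $\iota(1)$. Taking $M=\iota^{-1}(1)$, we see that the symmetric Laurent polynomial $\iota(1)$ is a monomial, hence a unit of $S^W$. Replacing $\se^0$ by $\se^0\iota(1)$ completes the proof.
\end{proof}

\section{The Cohen--Macaulay property}\label{sCM}
We prove Theorem \ref{tthree}(iii). A domain that is a finite extension of a regular ring is Cohen--Macaulay if and only if it is projective over that ring. This applies to $A$ over $R$ and over $Z$, and to $Q$ over $S^W$ and over $Z$. Finitely generated projective $R$-modules are free \cite{Sw}. So, by Theorem \ref{tthree}(ii), we have to decide when $Q$ is Cohen--Macaulay. For generic $q$ the quasi-invariants were studied in \cite{BEF}, and for special $q$ in \cite{W}.

If $N=2m+1$, then $\rho_0=1$ in the proof of Proposition \ref{pFQ}, so $Q=B^0$ is free over $Z$. In general, the locus where the reflexive $Z$-module $Q$ is not locally free has codimension at least three, and it is stable under simultaneous scaling of the $Y_i$. So it is empty if $n\leq3$. The next two lemmas cover the other cases.

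We use the following known result, see \cite{GKM}, \cite{T}. Let $\mathsf h:\{1,\dots,n\}\to\{1,\dots,n\}$ be nondecreasing, with $\mathsf h(i)\geq i$. Then the maps $f:W\to\C[u_1,\dots,u_n]$ such that
\[
f(w)\equiv f(w\,(ij))\mod u_{w(i)}-u_{w(j)}\qquad\text{for }i<j\leq\mathsf h(i)
\]
form a free $\C[u]$-module $G_{\mathsf h}$. It is the equivariant cohomology of a regular semisimple Hessenberg variety.

\begin{lemma}
If $N>nm$, then $Q$ is projective over $Z$.
\end{lemma}
\begin{proof}
Complete at a point $Y^0$ of $\Spec Z$. We may assume that its equal coordinates form consecutive blocks. Let $W'$ be its stabilizer. Near each point $\beta$ with $\beta_i^N=Y_i^0$, use coordinates $s_i=\beta_ie^{u_i}$. The completion of $Q$ consists of the families $f_\beta\in\C[[u]]$ such that $f_\beta\equiv f_{(ij)\beta}$ modulo $u_i-u_j$ whenever $\beta_i/\beta_j\in\{q,\dots,q^m\}$. It is a direct sum over the $W'$-orbits of $\beta$.

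Within a block, the $\beta_i$ are a common multiple of powers $q^{k_i}$. Since $N>nm$, the residues $k_i$ leave a gap longer than $m$ on the circle $\Z/N\Z$. So we can choose $\beta$ in its orbit, and the integers $k_i$, so that in each block the $k_i$ are nondecreasing and differ by less than $N-m$. Let $\mathsf h(i)$ be the largest $j$ in the block of $i$ with $k_j\leq k_i+m$. Put $f(w)=f_{w\beta}$. This identifies the summand with the completion of the module of those $f\in G_{\mathsf h}$ that are supported on $W'$ and right invariant under the stabilizer of $\beta$. That module is a direct summand of $G_{\mathsf h}$, so its completion is free.
\end{proof}

The obstruction in the remaining range comes from a cycle, as for the isospectral manifolds of periodic tridiagonal matrices \cite{Ay}.

\begin{lemma}
If $n\geq4$ and $2m+2\leq N\leq nm$, then $Q$ is not projective over $S^W$.
\end{lemma}
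\begin{proof}
We first cut the circle $\Z/N\Z$ into $r$ arcs, $4\leq r\leq n$, of lengths between $1$ and $m$, so that any two adjacent arcs have total length greater than $m$. If $N>3m$, take $r=\lceil N/m\rceil$ and give all arcs but one the length $m$. Otherwise write $N=N_1+N_2$ with $m<N_i\leq2m$, and take the lengths $m$, $N_1-m$, $m$, $N_2-m$.

Let $k_1,\dots,k_r$ be the end points in cyclic order. Put $\beta_i=q^{k_i}$ for $i\leq r$, and choose $\beta_{r+1},\dots,\beta_n$ general. Then $\beta$ has trivial stabilizer, and $\beta_i/\beta_j\in\{q^{\pm1},\dots,q^{\pm m}\}$ exactly when $i,j$ are neighbours in the cycle $1,\dots,r$.

The elements of $Q$ that are symmetric in $s_2,\dots,s_n$ form a direct summand of $Q$ over $S^W$. Complete it at the orbit of $\beta$, with $s_i=\beta_ie^{u_i}$. We obtain the module of $(f_1,\dots,f_n)\in\C[[u]]^n$ with $f_i\equiv f_j$ modulo $u_i-u_j$ for neighbours $i,j$. It is the sum of a free module and the module of syzygies of
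\[
u_1-u_2,\quad u_2-u_3,\quad\dots,\quad u_r-u_1.
\]
The quotient of $\C[[u]]$ by these linear forms has projective dimension $r-1\geq3$. So the module of syzygies is not free.
\end{proof}

\section{Steps of infinite order and the two-body operator}
\begin{proof}[End of the proof of Theorem \ref{tone}]
After Sections \ref{scomm} and \ref{srat}, it remains to show that the rank is $n!$ when $\gamma$ has infinite order and $\mu=-m\gamma$. This is clear for $m=0$, so let $m\geq1$. The Newton polytope $\Pi$ of $\prod_{i\neq j}\prod_{k=1}^m(s_i-q^ks_j)$ does not depend on $q$, and all multiples of this product are quasi-invariant.

Fix $\lambda\in\Z^n$, and let $\gamma'$ be a step of finite order greater than $2m$, with coupling $-m\gamma'$. By Theorem \ref{tthree}(ii) and Lemma \ref{lstab}, there is a nonzero commuting operator $\sum_{\kappa\in\lambda+\Pi}b_\kappa T^\kappa$ such that the $b_\kappa/u_\kappa$ are elliptic and the functions
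\[
b_\kappa\prod_{i\neq j}\prod_{k=1}^m\theta(x_{ij}+\gamma'\kappa_{ij}-k\gamma')
\]
are entire. These properties are unaffected by the change of basis of $\Lambda$ in Section \ref{snot}, so $\gamma'$ need not be real. The entire functions above have multipliers depending continuously on $\gamma'$. Normalize the operator so that the largest of their maxima on a closed period cell is $1$, and let $\gamma'\to\gamma$. By Montel's theorem, a subsequence converges to a nonzero $M_\lambda\in\cA$ with exponents in $\lambda+\Pi$.

Fix a positive $\xi$, and take $\lambda$ dominant and so far from the walls that $\deg_{w\xi}M_{w\lambda}>\deg_{w\xi}M_{w'\lambda}$ for all $w'\neq w$. For $f\in K\otimes R$, the number $\deg_{w\xi}f$ is independent of $w$. In a nontrivial combination $\sum_wM_{w\lambda}f_w$, choose $w$ with $\deg_\xi f_w$ maximal. The corresponding term has strictly larger $w\xi$-degree than all the others. So the $n!$ operators $M_{w\lambda}$ are linearly independent over $K\otimes R$.
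\end{proof}

\begin{proof}[Proof of Corollary \ref{ctwo}]
Let $n=2$, and normalize $\gamma$ and $\mu$ as in Section \ref{snot}. If $\mu$ is not integral, then by Theorem \ref{ttwo} the algebra $\cA$ has the basis $1$, $J=C(y)Y_1-C(-y)Y_2$ over $K\otimes R$, and
\[
J^2=P_1(H_1,H_2)^2-4C(y)C(-y)H_2^N.
\]
Put $d=N$ in this case.

If $\mu=-m\gamma$ with $0\leq2m<N$, put $d=2m+1$. This is the least value named in the corollary. The antisymmetric part of $A$ is reflexive of rank one over $R$, so $A=R\oplus RJ$ with $J^2\in R$. The antisymmetric elements of $Q$ are the symmetric multiples of $\prod_{|k|\leq m}(s_1-q^ks_2)$. So by Theorem \ref{tthree}(ii), after multiplying $J$ by a power of $H_2$, its Newton polytope is the segment from $(d,0)$ to $(0,d)$.

In both cases $J^2$ is a homogeneous polynomial of degree $d$ in $H_1^2$ and $H_2$, in which $H_1^{2d}$ occurs. An operator in one variable commuting with $L$ is the sum of its parts with even and with odd shifts. These lift uniquely to elements of $\cA$ of total degree $0$ and $1$ with coefficients depending only on $y$. Hence the centralizer of $L$ is obtained from $(K_1\otimes R)\oplus(K_1\otimes R)J$ by setting $H_2=1$.
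\end{proof}

\noindent\emph{Remarks.}
\begin{enumerate}
\item[1.] For a step of finite order, $\cA$ has a $K$-basis of operators whose coefficients in the basis $U^\lambda$ are elliptic. So restricting to $1$-periodic coefficients, as in Theorem \ref{tFV}, only replaces $K$ and $K_1$ by their subfields of $1$-periodic functions.
\item[2.] The isomorphism in Theorem \ref{tthree}(ii) is one of modules, and we do not claim that it respects products. For a step of infinite order and integral coupling, we have computed only the rank of $\cA$.
\end{enumerate}

\begin{thebibliography}{GKM}
\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957).
\bibitem[Ay]{Ay} A. Ayzenberg, \emph{Space of isospectral periodic tridiagonal matrices}, Algebr. Geom. Topol. 20 (2020).
\bibitem[BEF]{BEF} A. Braverman, P. Etingof and M. Finkelberg, \emph{Cyclotomic double affine Hecke algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
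\bibitem[BEG]{BEG} A. Braverman, P. Etingof and D. Gaitsgory, \emph{Quantum integrable systems and differential Galois theory}, Transform. Groups 2 (1997).
\bibitem[C]{C} O. Chalykh, \emph{Macdonald polynomials and algebraic integrability}, Adv. Math. 166 (2002).
\bibitem[CEO]{CEO} O. Chalykh, P. Etingof and A. Oblomkov, \emph{Generalized Lam\'e operators}, Comm. Math. Phys. 239 (2003).
\bibitem[DK]{DK} P. Di Francesco and R. Kedem, \emph{Difference equations for graded characters from quantum cluster algebra}, Transform. Groups 23 (2018).
\bibitem[ES]{ES} P. Etingof and K. Styrkas, \emph{Algebraic integrability of Macdonald operators and representations of quantum groups}, Compositio Math. 114 (1998).
\bibitem[FV]{FV} G. Felder and A. Varchenko, \emph{Algebraic integrability of the two-body Ruijsenaars operator}, arXiv:q-alg/9610024.
\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).
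\bibitem[K]{K} P. Koroteev, \emph{Bethe cycles, Frobenius identities, and quantum/classical duality}, arXiv:2610.36975.
\bibitem[KZ]{KZ} I. Krichever and A. Zabrodin, \emph{Spin generalization of the Ruijsenaars--Schneider model, non-abelian 2D Toda chain and representations of Sklyanin algebra}, arXiv:hep-th/9505039.
\bibitem[M]{M} Y. Matsushima, \emph{Fibr\'es holomorphes sur un tore complexe}, Nagoya Math. J. 14 (1959).
\bibitem[Ra]{Ra} E. M. Rains, \emph{Elliptic double affine Hecke algebras}, SIGMA 16 (2020), 111.
\bibitem[R]{R} S. N. M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Comm. Math. Phys. 110 (1987).
\bibitem[St]{St} R. Steinberg, \emph{On a theorem of Pittie}, Topology 14 (1975).
\bibitem[Sw]{Sw} R. G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978).
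\bibitem[T]{T} J. Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, in: Toric topology, Contemp. Math. 460 (2008).
\bibitem[W]{W} F. Wang, \emph{Toward explicit Hilbert series of quasi-invariant polynomials in characteristic $p$ and $q$-deformed quasi-invariants}, arXiv:2201.06111.
\bibitem[Z]{Z} A. Zabrodin, \emph{On the spectral curve of the difference Lam\'e operator}, arXiv:math/9812161.
\end{thebibliography}
\end{document}
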